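\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\vN}{vN}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ot}{\mathbin{\overline\otimes}}

\title{A short proof that von Neumann factors\\ are not classifiable by countable structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Sasyk and T\"ornquist that, for each of the types $\II_1$, $\II_\infty$ and $\III_\lambda$, $0\le\lambda\le1$, countable structures cannot serve as Borel complete invariants for the separable factors of that type. One explicit family of factors and one Hilbert space estimate handle all the types. Beyond textbook facts about von Neumann algebras, the proof uses only Hjorth's turbulence theorem and property (T) for $\SL(3,\Z)$.
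\end{abstract}

\section{Introduction}

The aim of this note is to derive the non-classification theorem for factors directly from the definition of Kazhdan's property (T), without deformation/rigidity theory or orbit equivalence.

Let $\mathcal H$ be a separable infinite-dimensional Hilbert space. The set $\vN(\mathcal H)$ of von Neumann algebras on $\mathcal H$ carries the Effros Borel structure \cite{effros}, generated by the sets $\{M: M\cap U\ne\emptyset\}$ with $U\subseteq\mathcal B(\mathcal H)$ weakly open. For a countable language $\mathcal L$, let $\Mod(\mathcal L)$ be the Polish space of $\mathcal L$-structures on $\N$. Isomorphism on a class $\mathcal C\subseteq\vN(\mathcal H)$ is \emph{classifiable by countable structures} if for some $\mathcal L$ there is a Borel map $f:\mathcal C\to\Mod(\mathcal L)$ with
\[
M\simeq M'\iff f(M)\simeq f(M').
\]
It is \emph{smooth} if the same can be done with real numbers, up to equality, as invariants. This is a stronger condition, since a real number can be coded by a countable structure. We prove the main theorem of Sasyk and T\"ornquist \cite[Theorem 1]{ST}.

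\begin{theorem}\label{main}
Let $\mathcal C$ be the class of separable factors of any one of the types $\II_1$, $\II_\infty$, $\III_\lambda$, $0\le\lambda\le1$. Then isomorphism on $\mathcal C$, and hence on the class of all separable factors, is not classifiable by countable structures. In particular, it is not smooth.
\end{theorem}

The argument gives more, because it is unaffected by tensoring with an arbitrary factor.

\begin{theorem}\label{tensor}
Let $N$ be any separable factor. Then isomorphism of the factors $M\ot N$, where $M$ ranges over the separable $\II_1$ factors, is not classifiable by countable structures.
\end{theorem}

In \cite{ST}, the $\II_1$ case rests on Popa's uniqueness theorem for HT Cartan subalgebras, the Feldman--Moore theorem, T\"ornquist's results on actions of $\mathbb F_3$, and a turbulence theorem of Foreman and Weiss. The other types require in addition $\ell^2$-Betti numbers of HT factors, Popa's unique decomposition theorem for McDuff factors, and Krieger's theorem. More direct arguments were later found for type $\III_0$, using Araki--Woods factors \cite{ST2}, and for type $\III_1$, using free Araki--Woods factors \cite{STV}. These rely on modular invariants, which are trivial in type $\II$. The case of Theorem \ref{tensor} in which $N$ is the hyperfinite $\II_1$ factor appears in \cite{sasyk}, where it is proved with the tools of \cite{ST}.

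None of those results is needed here. We attach to each $x\in\R^G$, where $G=\SL(3,\Z)$, a $\II_1$ factor $M_x$ containing a unitary $w$ and elements $v_g=u_gv_eu_g^*$ such that $wv_g=e^{ix(g)}v_gw$. A summable change of $x$ can be absorbed into $w$, so it does not change the factor. On the other hand, property (T) allows finitely many generators to control all the phases $e^{ix(g)}$ uniformly, and this makes every isomorphism class meagre. These two facts are all that Hjorth's theorem requires. We never have to decide exactly when $M_x\simeq M_y$.

Several ideas are borrowed. Adjoining a variable free generator to a fixed action goes back to \cite{GP,T}. Perturbing that generator to obtain turbulence, and tensoring with a fixed factor to change the type, both have counterparts in \cite{ST}. Translation actions on sequence spaces are used as they are here in \cite{ST2,STV}. Lemma \ref{meagre} is a separability argument in the tradition of Connes \cite{connesT} and Popa \cite{popa}. Its closest relatives are those of Ozawa \cite{ozawa} and of Nicoara, Popa and Sasyk \cite{NPS}, who use relative property (T) to control scalar $2$-cocycles. Separability arguments were combined with turbulence, for orbit equivalence, in \cite{IKT}. What this note adds is the family $M_x$, for which both steps are short computations, and a bimodule form of the estimate that does not see the type.

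The $\II_1$ case is proved in \S2 and the other cases in \S3. The further theorems of \cite{ST}, on injective factors and on Borel completeness, are not treated.

\section{The finite case}

\paragraph{Property (T).}
The countably infinite group $G=\SL(3,\Z)$ has property (T) \cite[Chapter 1]{BHV}. That is, there are a finite set $S\subseteq G$ and $\kappa>0$ such that $\max_{s\in S}\|\pi(s)\eta-\eta\|\ge\kappa\|\eta\|$ for every vector $\eta$ in every unitary representation $\pi$ without non-zero invariant vectors. Put $K=2/\kappa$. For any unitary representation $\pi$ and any vector $\xi$, we may apply this to the component of $\xi$ orthogonal to the invariant vectors, and obtain
\begin{equation}\label{T}
\sup_{g\in G}\|\pi(g)\xi-\xi\|\le K\max_{s\in S}\|\pi(s)\xi-\xi\|.
\end{equation}

\paragraph{Turbulence.}
Let a Polish group act continuously on a Polish space $X$. Given an open set $U\ni x$ and a symmetric open neighbourhood $V$ of the identity, the \emph{local orbit} of $x$ consists of the points reached from $x$ by finitely many steps in $V$ without leaving $U$. The action is \emph{turbulent} if all orbits are dense and meagre and all local orbits are somewhere dense. Hjorth's theorem \cite[Theorem 3.18]{hjorth} says that, for a turbulent action, every Borel map $X\to\Mod(\mathcal L)$ which sends each orbit into an isomorphism class sends a comeagre set into a single isomorphism class. We use it for the standard example of $\ell^1(G)$ translating $\R^G$, the latter with the product topology.

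\begin{lemma}\label{criterion}
Let $x\mapsto Q_x$ be a Borel map $\R^G\to\vN(\mathcal H)$. Suppose that $Q_x\simeq Q_y$ whenever $y-x\in\ell^1(G)$, and that $\{x:Q_x\simeq Q_y\}$ is meagre for every $y$. Then isomorphism is not classifiable by countable structures on any class containing all the $Q_x$.
\end{lemma}

\begin{proof}
The subspace $\ell^1(G)$ is dense in $\R^G$. It is meagre, being covered by the closed nowhere dense sets $[-n,n]^G$. If $U\ni x$ is open and convex, every point of $U\cap(x+\ell^1(G))$ is reached from $x$ along a segment in $U$, by steps of arbitrarily small $\ell^1$-norm. So the translation action is turbulent. If $f$ were a classification, Hjorth's theorem applied to $x\mapsto f(Q_x)$ would make one of the sets $\{x:Q_x\simeq Q_y\}$ comeagre, contradicting Baire's theorem.
\end{proof}

\paragraph{The factors $M_x$.}
Write the hyperfinite $\II_1$ factor as $R=\overline{\bigotimes}_{g\in G}(M_2(\C),\mathrm{tr})$. Let $v_g$ be the matrix unit $e_{12}$ in position $g$. The $v_g$ generate $R$, and $\|v_g\|_2=1/\sqrt2$. For $x\in\R^G$ define the automorphism
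\[
\alpha_x=\bigotimes_{g\in G}\Ad\diag(e^{ix(g)},1),
\]
so that $\alpha_x(v_g)=e^{ix(g)}v_g$. Let $\Gamma=G*\Z$, with $t$ the generator of $\Z$. Let $\sigma^x$ be the action of $\Gamma$ on $R$ in which $G$ acts by the shift, $\sigma^x_g(v_h)=v_{gh}$, and $t$ acts by $\alpha_x$. We set
\[
M_x=R\rtimes_{\sigma^x}\Gamma .
\]
Concretely, $M_x$ acts on $L^2(R)\otimes\ell^2(\Gamma)$ and is generated by $R=R\otimes1$ and the unitaries $u_\gamma=\sigma^x_\gamma\otimes\lambda_\gamma$, where $\sigma^x_\gamma$ is extended to $L^2(R)$ and $\lambda_\gamma$ is left translation. Its trace is given by $\tau(\sum a_\gamma u_\gamma)=\tau(a_e)$. Put $w=u_t$. Then for all $g\in G$,
\begin{equation}\label{rel}
v_g=u_gv_eu_{g^{-1}},\qquad wv_g=e^{ix(g)}v_gw.
\end{equation}

\begin{lemma}\label{family}
\textup{(i)} Each $M_x$ is a $\II_1$ factor.

\textup{(ii)} If $y-x\in\ell^1(G)$, then $M_x\simeq M_y$.

\textup{(iii)} The map $x\mapsto M_x$ is Borel, and so is $x\mapsto M_x\ot N$ for every von Neumann algebra $N$ on a separable Hilbert space.
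\end{lemma}

\begin{proof}
(i) If $z=\sum z_\gamma u_\gamma$ is central, the square-summable function $\gamma\mapsto\|z_\gamma\|_2$ is constant on conjugacy classes. The non-trivial conjugacy classes of the free product $\Gamma$ are infinite, so $z$ lies in the centre of $R$ and is a scalar. Thus $M_x$ is an infinite-dimensional factor with a finite trace.

(ii) The series $h=\sum_g(y(g)-x(g))v_gv_g^*$ converges in norm, and the unitary $c=e^{ih}\in R$ satisfies $cv_gc^*=e^{i(y(g)-x(g))}v_g$. Hence $\alpha_y=\Ad c\circ\alpha_x$. Since $\Gamma$ is a free product, there is a homomorphism $\gamma\mapsto u'_\gamma$ into the unitary group of $M_x$ with $u'_g=u_g$ for $g\in G$ and $u'_t=cw$. Each $u'_\gamma$ implements $\sigma^y_\gamma$ on $R$ and equals $c_\gamma u_\gamma$ for a unitary $c_\gamma\in R$. Therefore
\[
M_y\ni\sum a_\gamma u_\gamma\longmapsto\sum a_\gamma u'_\gamma\in M_x
\]
is a trace-preserving $*$-isomorphism between the dense subalgebras of finite sums. It extends to an isomorphism $M_y\to M_x$.

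(iii) The generators $R$, $u_g$ $(g\in G)$ and $N$ of $M_x\ot N$ do not depend on $x$. The remaining generator $w$ and its adjoint depend strongly continuously on $x$, as one sees on finite tensors. So every $*$-polynomial $q$ in the generators is a strongly continuous function of $x$, and its values $q(x)$, as $q$ varies, are weakly dense in $M_x\ot N$. For weakly open $U$, the set
\[
\{x:(M_x\ot N)\cap U\neq\emptyset\}=\bigcup_q\{x:q(x)\in U\}
\]
is therefore open. Taking $N=\C$ gives the first assertion.
\end{proof}

A \emph{bimodule} over a von Neumann algebra $P$ is a Hilbert space with commuting unital $*$-representations of $P$ and its opposite algebra, written as left and right multiplication. The next lemma is the only place where property (T) is used.

\begin{lemma}\label{meagre}
Let $P$ be a von Neumann algebra and $\mathcal K$ a separable $P$-bimodule. Let $A$ be the set of $x\in\R^G$ for which there are a unital $*$-homomorphism $\theta_x:M_x\to P$ and a vector $\xi_x\in\mathcal K$ with
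\begin{equation}\label{central}
\theta_x(a)\xi_x=\xi_x\theta_x(a)\quad\text{and}\quad\|\theta_x(a)\xi_x\|=\|a\|_2\qquad(a\in M_x).
\end{equation}
Then $A$ is meagre.
\end{lemma}

\begin{proof}
Choose $\theta_x$ and $\xi_x$ for each $x\in A$. If $a$ is a word in the letters $v_e$, $w$ and $u_g$ $(g\in G)$, let $a^x\in P$ be the contraction obtained by evaluating $a$ in $M_x$ and applying $\theta_x$. We regard $v_g$ as the word $u_gv_eu_{g^{-1}}$. Put
\[
F=\{1,v_e,w\}\cup\{u_s:s\in S\},\qquad \varepsilon=\frac1{12(K+1)}.
\]
Since $\mathcal K^F$ is separable, $A$ is a countable union of sets $B$ such that
\[
\|a^x\xi_x-a^y\xi_y\|\le\varepsilon\qquad(x,y\in B,\ a\in F).
\]
It suffices to show that
\begin{equation}\label{close}
|e^{ix(g)}-e^{iy(g)}|\le1\qquad(x,y\in B,\ g\in G).
\end{equation}
Indeed, for fixed $y$ these inequalities define a closed set of points $x\in\R^G$. That set has empty interior, because it restricts infinitely many coordinates. So each $B$ is then nowhere dense.

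Fix $x,y\in B$, write $\xi=\xi_x$, and for each word $a$ put
\[
d(a)=\|a^x\xi-\xi a^y\|.
\]
The identity $a^xb^x\xi-\xi a^yb^y=a^x(b^x\xi-\xi b^y)+(a^x\xi-\xi a^y)b^y$ gives
\[
d(ab)\le d(a)+d(b).
\]
For $a\in F$ we have, using $a^y\xi_y=\xi_ya^y$,
\[
d(a)\le\|a^x\xi_x-a^y\xi_y\|+\|(\xi_y-\xi_x)a^y\|\le2\varepsilon.
\]
Now $\pi(g)\eta=u_g^x\,\eta\,(u_g^y)^*$ is a unitary representation of $G$ on $\mathcal K$, and $\|\pi(g)\xi-\xi\|=d(u_g)$. By \eqref{T}, $d(u_g)\le2K\varepsilon$ for every $g\in G$. Hence both $d(v_gw)$ and $d(wv_g)$ are at most $4K\varepsilon+4\varepsilon=1/3$.

Put $\eta=(v_gw)^x\xi$ and $\eta'=\xi(v_gw)^y$. By \eqref{rel}, these two bounds read
\[
\|\eta-\eta'\|\le\tfrac13,\qquad\|e^{ix(g)}\eta-e^{iy(g)}\eta'\|\le\tfrac13.
\]
Thus $|e^{ix(g)}-e^{iy(g)}|\,\|\eta\|\le2/3$. Since $\|\eta\|=\|v_gw\|_2=1/\sqrt2>2/3$, this proves \eqref{close}.
\end{proof}

\begin{theorem}\label{finite}
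Isomorphism of separable $\II_1$ factors is not classifiable by countable structures.
\end{theorem}

\begin{proof}
Fix $y$, and let $P=M_y$ and $\mathcal K=L^2(P)$. Any isomorphism $\theta_x:M_x\to P$ preserves the trace, so it satisfies \eqref{central} with $\xi_x=1$. By Lemma \ref{meagre}, the set $\{x:M_x\simeq M_y\}$ is meagre. Lemma \ref{family} supplies the other hypotheses of Lemma \ref{criterion}.
\end{proof}

\section{The infinite cases}

To pass to the other types we use the standard bimodule in place of $L^2$ of a trace. Every separable von Neumann algebra $Q$ has a faithful normal state $\varphi$. The GNS space $L^2(Q,\varphi)$ is a separable $Q$-bimodule with right action $\eta b=J_\varphi b^*J_\varphi\eta$, where $J_\varphi$ is the modular conjugation. We need two standard facts.
\begin{itemize}
\item[(a)] The bimodule does not depend on the state. If $\theta:Q\to P$ is an isomorphism and $\varphi,\omega$ are any faithful normal states on $Q,P$, there is a unitary $U:L^2(Q,\varphi)\to L^2(P,\omega)$ with $U(a\eta b)=\theta(a)(U\eta)\theta(b)$ \cite[Theorem 2.3]{haagerup}.
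\item[(b)] The GNS space, modular conjugation and modular group of a product state $\varphi\otimes\psi$ are the tensor products of those of $\varphi$ and $\psi$ \cite[\S VIII.4]{takesaki}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{tensor}]
We apply Lemma \ref{criterion} to $Q_x=M_x\ot N$. By Lemma \ref{family}, only meagreness remains to be checked. Fix $y$, a faithful normal state $\omega$ on $P=Q_y$, and a faithful normal state $\psi$ on $N$. By (b), the cyclic vector $\zeta=1\otimes1$ of $L^2(Q_x,\tau\otimes\psi)$ satisfies
\[
(a\otimes1)\zeta=\zeta(a\otimes1),\qquad\|(a\otimes1)\zeta\|=\|a\|_2\qquad(a\in M_x).
\]
Suppose that $\theta:Q_x\to P$ is an isomorphism, and let $U$ be as in (a). Then $\theta_x(a)=\theta(a\otimes1)$ and $\xi_x=U\zeta$ satisfy \eqref{central} in the bimodule $\mathcal K=L^2(P,\omega)$, which does not depend on $x$. By Lemma \ref{meagre}, the set $\{x:Q_x\simeq P\}$ is meagre.
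\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Type $\II_1$ is Theorem \ref{finite}. For each other type, by Theorem \ref{tensor}, it suffices to find a separable factor $N$ such that $M\ot N$ has that type for every $\II_1$ factor $M$.

\medskip\noindent\emph{Type $\II_\infty$.} Take $N=\mathcal B(\ell^2(\N))$.

\medskip\noindent\emph{Type $\III_\lambda$, $0\le\lambda\le1$.} Take any separable factor $N$ of type $\III_\lambda$; these exist for every $\lambda$ \cite{connes73}. It is well known that the type $\III$ factor $M\ot N$ has the same parameter $\lambda$, and we recall why. The parameter is determined by the flow of weights, that is, by the dual action on the centre of the crossed product by a modular group \cite[\S XII.1]{takesaki}. By (b) the modular group of $\tau\otimes\psi$ acts only on $N$, so
\[
(M\ot N)\rtimes\R=M\ot(N\rtimes\R),
\]
with the dual action trivial on $M$. Since $M$ is a factor, $M\ot N$ and $N$ have the same flow of weights.
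\end{proof}

\begin{thebibliography}{99}

\bibitem{BHV} B. Bekka, P. de la Harpe and A. Valette, \emph{Kazhdan's Property (T)}, New Math. Monogr. 11, Cambridge Univ. Press, 2008.

\bibitem{connes73} A. Connes, Une classification des facteurs de type III, \emph{Ann. Sci. \'Ecole Norm. Sup.} (4) 6 (1973), 133--252.

\bibitem{connesT} A. Connes, A factor of type $\II_1$ with countable fundamental group, \emph{J. Operator Theory} 4 (1980), 151--153.

\bibitem{effros} E. G. Effros, The Borel space of von Neumann algebras on a separable Hilbert space, \emph{Pacific J. Math.} 15 (1965), 1153--1164.

\bibitem{GP} D. Gaboriau and S. Popa, An uncountable family of nonorbit equivalent actions of $\mathbb F_n$, \emph{J. Amer. Math. Soc.} 18 (2005), 547--559.

\bibitem{haagerup} U. Haagerup, The standard form of von Neumann algebras, \emph{Math. Scand.} 37 (1975), 271--283.

\bibitem{hjorth} G. Hjorth, \emph{Classification and Orbit Equivalence Relations}, Math. Surveys Monogr. 75, Amer. Math. Soc., 2000.

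\bibitem{IKT} A. Ioana, A. S. Kechris and T. Tsankov, Subequivalence relations and positive-definite functions, \emph{Groups Geom. Dyn.} 3 (2009), 579--625.

\bibitem{NPS} R. Nicoara, S. Popa and R. Sasyk, On $\II_1$ factors arising from 2-cocycles of w-rigid groups, \emph{J. Funct. Anal.} 242 (2007), 230--246.

\bibitem{ozawa} N. Ozawa, There is no separable universal $\II_1$-factor, \emph{Proc. Amer. Math. Soc.} 132 (2004), 487--490.

\bibitem{popa} S. Popa, \emph{Correspondences}, INCREST preprint, 1986.

\bibitem{sasyk} R. Sasyk, A note on the classification of Gamma factors, arXiv:1907.08232.

\bibitem{ST} R. Sasyk and A. T\"ornquist, The classification problem for von Neumann factors, \emph{J. Funct. Anal.} 256 (2009), 2710--2724.

\bibitem{ST2} R. Sasyk and A. T\"ornquist, Turbulence and Araki--Woods factors, \emph{J. Funct. Anal.} 259 (2010), 2238--2252.

\bibitem{STV} R. Sasyk, A. T\"ornquist and S. Vaes, Non-classification of free Araki--Woods factors and $\tau$-invariants, \emph{Groups Geom. Dyn.} 13 (2019), 1219--1234.

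\bibitem{takesaki} M. Takesaki, \emph{Theory of Operator Algebras II}, Encyclopaedia Math. Sci. 125, Springer, 2003.

\bibitem{T} A. T\"ornquist, Orbit equivalence and actions of $\mathbb F_n$, \emph{J. Symbolic Logic} 71 (2006), 265--282.

\end{thebibliography}
\end{document}
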